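\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Torsion Fields and the Hilbert Property in Infinite Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarden conjectured, and Bary-Soroker, Fehm and Wiese proved, that all fields between a Hilbertian field $K$ and the torsion field $K(A_{\tor})$ of an abelian variety are Hilbertian. We extend this theorem, and Haran's diamond theorem, from the affine line to every variety whose Weil restrictions have the Hilbert property. Both follow from a necessary and sufficient condition on a pair of Galois groups for the Hilbert property of such varieties always to be preserved. We also find the exact condition when nothing is assumed about Weil restrictions. In that generality the statements of Kuyk and Jarden are false.
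\end{abstract}

\maketitle

\section{Introduction}

Kuyk \cite{Kuy70} proved that an abelian extension of a Hilbertian field is Hilbertian. This led Jarden to propose an analogue for abelian varieties:

\begin{conjecture*}\cite{Jar10}
If $A$ is an abelian variety over a Hilbertian field $K$, then all fields between $K$ and $K(A_{\tor})$ are Hilbertian.
\end{conjecture*}

Thornhill \cite{Tho11} treated the intermediate fields that are Galois over $K$. He showed that their Hilbertianity is forced by the Galois group alone, and he called groups with this property Galois-Hilbertian. Bary-Soroker, Fehm and Wiese \cite{BFW16} then proved the whole conjecture. Like the earlier theorems of Weissauer \cite{Wei82} and Haran \cite{Har99}, these results give sufficient conditions on a pair of Galois groups for Hilbert's irreducibility theorem to survive an infinite extension.

All of them concern the affine line. A variety $X$ over $K$ has the \emph{Hilbert property} if $X(K)$ is not thin \cite[Ch.~3]{Ser08}, and for general varieties much less is known. The property survives finite extensions and, in characteristic zero, extensions with finitely many subfields of each degree \cite{BFP24}. There are also results on a weaker property for abelian varieties of infinite rank \cite{BFP23}. See \cite{FJ25} for a survey.

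In this paper we determine exactly which pairs of Galois groups preserve the Hilbert property of varieties. There are two answers, one for all varieties and one for the following class.

\begin{definition}
A variety $X$ over $K$ is \emph{stably Hilbertian} if the Weil restriction $\Res_{E/K}X_{E}$ has the Hilbert property for every finite separable extension $E/K$.
\end{definition}

Many of the standard examples belong to this class:
\begin{enumerate}
\item The affine line is stably Hilbertian exactly when $K$ is Hilbertian, because its Weil restrictions are affine spaces.
\item Connected linear algebraic groups over a perfect Hilbertian field have the Hilbert property \cite{CTS87,BFP14}. Their Weil restrictions are groups of the same kind, so they are stably Hilbertian.
\item Over a number field, weak weak approximation implies the Hilbert property \cite[Thm.~3.5.7]{Ser08} and passes to Weil restrictions. A variety satisfying it over every finite extension is therefore stably Hilbertian. Provided they have a rational point, this applies to homogeneous spaces of connected linear groups with connected stabilizers \cite{Bor96}, and to smooth hypersurfaces of degree $e$ in more than $(e-1)2^{e}$ variables \cite{Ski97}. By a conjecture of Colliot-Th\'el\`ene it applies to all smooth unirational varieties.
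\end{enumerate}

The two conditions on groups are as follows.

\begin{definition}\label{def}
Let $H$ be a closed subgroup of a profinite group $G$. We call $H$ \emph{small in $G$} if, for each $n$, it is contained in only finitely many open subgroups of index $n$.

Let $N_{0}$ be an open normal subgroup of $G$, let $d$ be a positive integer, and let $U$ be an open subgroup with left cosets $g_{1}U,\dots,g_{m}U$. We call $H$ \emph{$(N_{0},d)$-branched at $U$} if the following holds. For every open normal subgroup $N$ of $G$ contained in $U\cap N_{0}$, there is a homomorphism $\rho$ from $U$ onto a group of order at most $d$ such that, with $B=\rho(U\cap N_{0})$,
\begin{itemize}
\item[(B1)] the map $N\to B^{m}$, $\nu\mapsto(\rho(g_{i}^{-1}\nu g_{i}))_{i}$, is surjective;
\item[(B2)] $B\not\subseteq\rho(H')$ for every conjugate $H'$ of $H$ that is contained in $U$.
\end{itemize}
We call $H$ \emph{branched in $G$} if there is one pair $(N_{0},d)$ such that $H$ is $(N_{0},d)$-branched at every open subgroup.
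\end{definition}

\begin{rem}
Since $B$ is normal in $\rho(U)$, condition (B1) does not depend on the representatives $g_{i}$. It says that the homomorphism $G\to\rho(U)\wr S_{m}$ induced by $\rho$ carries $N$ onto $B^{m}$. When $H$ is trivial, (B2) says only that $B\neq1$.
\end{rem}

Our main result is:

\begin{theorem*}
Let $H$ be a closed subgroup of a profinite group $G$. Let $L/K$ range over all Galois extensions with group $G$, and let $X$ range over all varieties over $K$.
\begin{itemize}
\item[(a)] The Hilbert property always passes from $X$ to $X_{L^{H}}$ if and only if $H$ is small in $G$.
\item[(b)] The property of being stably Hilbertian always passes from $X$ to $X_{L^{H}}$ if and only if $H$ is not branched in $G$.
\end{itemize}
\end{theorem*}

Branching is a very restrictive condition. We deduce that the theorems of Kuyk, Weissauer, Haran and Bary-Soroker--Fehm--Wiese hold for every stably Hilbertian variety. In particular, the varieties listed above have the Hilbert property over every abelian extension of $K$ and over every field between $K$ and $K(A_{\tor})$. In the other direction, we construct a curve with the Hilbert property that loses it over $K(A_{\tor})$, where $A$ is an elliptic curve and $K(A_{\tor})/K$ is abelian of exponent $2$.

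The varieties used for the ``only if'' statements are curves of large genus over fields of infinite transcendence degree. Thus, for the affine line alone, we prove only that the condition in (b) is sufficient. We do not decide whether every branched pair arises from a non-Hilbertian extension of a Hilbertian field. In characteristic zero, the ``if'' half of (a) is the theorem of \cite{BFP24} quoted above.

For sufficiency we specialize a cover of a Weil restriction, so that the fibers over conjugate points are independent. This is a geometric form of the wreath product method of Kuyk and Haran, which also underlies \cite{BFW16}. For necessity we start from the groups and build the field. We repeatedly adjoin generic points of covers twisted by the homomorphisms $\rho$, and we use the theorem of de Franchis to account for all the other points that appear. Controlling the points of a curve in a tower of function fields is a known device; compare \cite{JY23}. For the applications we make $G$ act on a forest and use the double commutator argument from the theory of branch groups \cite{Gri00}. Unlike \cite{Tho11,BFW16}, we do not need the theorem of Larsen and Pink.

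A \emph{variety} is a smooth, geometrically integral, quasi-projective scheme of positive dimension over a field. We write $K^{s}$ for a separable closure of $K$ and $G_{K}$ for $\Gal(K^{s}/K)$. Homomorphisms of profinite groups are continuous, and a \emph{section} of a profinite group is a quotient of a closed subgroup. We use these standard facts:
\begin{itemize}
\item A variety $X$ over $K$ fails to have the Hilbert property if and only if there are a dense open $V\subseteq X$ and a finite \'etale map $Y\to V$ such that $Y(K)\to V(K)$ is surjective and every geometric component of $Y$ has degree at least $2$. This restates the definition of a thin set.
\item $X$ has the Hilbert property if and only if every connected finite \'etale Galois cover of a dense open $V\subseteq X$ has a connected fiber over some point of $V(K)$ \cite[\S3.3]{Ser08}, \cite[\S1.3]{FJ25}.
\item A product of varieties has the Hilbert property if and only if each factor does. The ``if'' part is \cite[Cor.~3.4]{BFP14}, and the other part follows by pulling back covers.
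\item (de Franchis--Severi) Over an algebraically closed field of characteristic zero, a smooth projective curve has only finitely many nonconstant maps to curves of genus at least $2$, up to isomorphism of the target. For a fixed target the set of these maps is finite, and it does not grow when the ground field is extended.
\end{itemize}

\section{Results}

If $T\to R$ is a finite \'etale map to a variety over $K$ and $x\in R(K^{s})$, we write $T_{x}$ for the set of $K^{s}$-points of $T$ above $x$. The permutation group induced on $T_{x}$ by $\pi_{1}(R_{K^{s}},x)$ is the \emph{geometric monodromy group}.

\begin{lemma}\label{spec}
Let $R$ be a variety with the Hilbert property over $K$, let $T\to R$ be finite \'etale, and let $F/K$ be a finite Galois extension. Then there is a point $x\in R(K)$ such that every element of the geometric monodromy group on $T_{x}$ is induced by an element of $G_{F}$.
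\end{lemma}

\begin{proof}
Take a connected finite \'etale Galois cover of $R$ that dominates $R_{F}$ and all components of $T$, and choose $x\in R(K)$ with connected fiber. Then $G_{K}$ and $\pi_{1}(R,x)$ have the same image in the group of this cover. So each element of $\pi_{1}(R_{K^{s}},x)$ acts on both $T_{x}$ and $F$ in the same way as some $\sigma\in G_{K}$. Its action on $F$ is trivial, so $\sigma\in G_{F}$.
\end{proof}

\begin{proposition}\label{forward}
Let $L/K$ be Galois with group $G$, let $H$ be a closed subgroup, and put $M=L^{H}$. Let $X$ be a variety over $K$ such that $X_{M}$ does not have the Hilbert property. Then there is a pair $(N_{0},d)$ such that $H$ is $(N_{0},d)$-branched at every open subgroup $U$ for which $\Res_{L^{U}/K}X_{L^{U}}$ has the Hilbert property.
\end{proposition}

\begin{proof}
Choose $Y\to V$ over $M$ witnessing that $X(M)$ is thin. After intersecting $V$ with its conjugates, we may assume that $V$ is defined over $K$. The cover $Y$ is defined over a finite extension $K_{1}$ of $K$ in $M$, and we regard it as a $K$-scheme through $V_{K_{1}}\to V$. Over $K^{s}$ this replaces $Y$ by the disjoint union of its conjugates. We now have a finite \'etale map $Y\to V$ over $K$ such that $Y(M)\to V(M)$ is surjective and the geometric monodromy group has no fixed point.

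Let $F_{0}/K$ be a finite Galois extension over which the arithmetic and geometric monodromy groups of $Y$ agree. Let $N_{0}$ be the image of $G_{F_{0}}$ in $G$, and let $d=(\deg Y)!$.

Let $U$ be as in the statement, and let $N\subseteq U\cap N_{0}$ be open and normal in $G$. Put $E=L^{U}$ and $F=L^{N}$, and choose $g_{1}=1,g_{2},\dots,g_{m}\in G_{K}$ representing $G/U$. The variety $R=\Res_{E/K}V_{E}$ has the Hilbert property. Over $K^{s}$ it becomes $V^{m}$, and a point $x\in R(K)=V(E)$ becomes $(g_{1}x,\dots,g_{m}x)$.

Let $T$ be the pullback of $Y_{E}$ under the canonical map $R_{E}\to V_{E}$, regarded as a cover of $R$. Over $K^{s}$ it is the disjoint union of the pullbacks of $Y$ under the $m$ projections. Therefore $T_{x}=\coprod_{i}g_{i}Y_{x}$, and its geometric monodromy group is $\prod_{i}g_{i}\Theta g_{i}^{-1}$, where $\Theta$ is the geometric monodromy group on $Y_{x}$. By Lemma \ref{spec} we can choose $x$ with the following property:
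\begin{itemize}
\item[$(*)$] for each $(a_{1},\dots,a_{m})\in\Theta^{m}$ there is $\sigma\in G_{F}$ such that $g_{i}^{-1}\sigma g_{i}$ acts on $Y_{x}$ as $a_{i}$ for all $i$.
\end{itemize}

Let $\Delta=Y_{x}\cap Y(L)$. This set is stable under $G_{E}$, and hence under $\Theta$ by $(*)$. The action of $G_{E}$ on $\Delta$ factors through $U$, and so defines a homomorphism $\rho$ from $U$ onto a group of order at most $d$.

An element of $U\cap N_{0}$ lifts to $G_{F_{0}}$, and the lift fixes $E$. It therefore acts on $Y_{x}$ through $\Theta$. Thus $B=\rho(U\cap N_{0})$ is contained in the group induced by $\Theta$ on $\Delta$. As $G_{F}$ maps into $N$, property $(*)$ shows that these two groups are equal and that (B1) holds. In particular, $B$ has no fixed point in $\Delta$.

Finally, suppose that $g\in G$ and $g^{-1}Hg\subseteq U$. Then $H$ fixes $gx$, so there is a point $y\in Y(M)$ above $gx$. The point $g^{-1}y$ lies in $\Delta$ and is fixed by $g^{-1}Hg$. This proves (B2).
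\end{proof}

Smallness is governed by the single subgroup $U=G$.

\begin{lemma}\label{small}
A closed subgroup $H$ fails to be small in $G$ if and only if it is $(N_{0},d)$-branched at $G$ for some pair $(N_{0},d)$.
\end{lemma}

\begin{proof}
Suppose $H$ is $(N_{0},d)$-branched at $G$. For each open normal $N\subseteq N_{0}$ we obtain $\rho$ with $\rho(N)=B\not\subseteq\rho(H)$. Then $H\,\Ker(\rho)$ has index at most $d$, contains $H$, and does not contain $N$. Since $N$ is arbitrary, there are infinitely many such subgroups.

Conversely, let $U_{1},U_{2},\dots$ be distinct open subgroups of index $n$ containing $H$, and let $\rho_{i}:G\to S_{n}$ be the action on $G/U_{i}$. Fix a nonprincipal ultrafilter on the indices. For each open normal $N$ there is a unique subgroup $B_{N}$ of $S_{n}$ such that $\{i:\rho_{i}(N)=B_{N}\}$ belongs to the ultrafilter. Choose $N_{0}$ so that $B=B_{N_{0}}$ is minimal. Then $B_{N}=B$ for all $N\subseteq N_{0}$. Also $B\neq1$, because only finitely many $U_{i}$ contain $N_{0}$.

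Given $N\subseteq N_{0}$, choose $i$ with $\rho_{i}(N)=\rho_{i}(N_{0})=B$. This gives (B1). The group $B$ is a nontrivial normal subgroup of the transitive group $\rho_{i}(G)$, so it has no fixed point. Every conjugate of $H$ has a fixed point, which gives (B2). So we may take $d=n!$.
\end{proof}

We turn to the converse of Proposition \ref{forward}. The first step is to find one finite group that covers all the targets of the homomorphisms $\rho$.

\begin{lemma}\label{universal}
Let $\bar G$ be a finite group and $e\geq2$ an integer. There is a finite group $\Lambda$ with a surjection $\Lambda\to\bar G$ whose kernel $\Lambda_{0}$ is nontrivial, and with the following property. For every homomorphism $\gamma:\Gamma\to\bar G$ with $|\Gamma|\leq e$, the preimage of $\gamma(\Gamma)$ in $\Lambda$ has a surjection $\theta$ onto $\Gamma$ that commutes with the maps to $\bar G$.
\end{lemma}

\begin{proof}
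Let $\Phi$ be the free group on the elements of $\bar G$ and $e$ further letters. Map it onto $\bar G$ in the evident way, sending the further letters to $1$. The preimage of $\gamma(\Gamma)$ in $\Phi$ is free, and its Schreier basis contains these $e$ letters. Send them onto $\Ker(\gamma)$, and send each remaining basis element to a lift in $\Gamma$ of its image in $\bar G$. This defines a surjection onto $\Gamma$ compatible with the maps to $\bar G$.

There are finitely many $\gamma$ up to isomorphism. Let $\Lambda$ be the quotient of $\Phi$ by a normal subgroup of finite index contained in all the resulting kernels. Taking for $\gamma$ the trivial map from a group of order $2$ shows that $\Lambda_{0}\neq1$.
\end{proof}

Note that any such $\theta$ satisfies $\Ker(\theta)\subseteq\Lambda_{0}$ and $\theta(\Lambda_{0})=\Ker(\gamma)$.

The following notation is in force through Proposition \ref{converse}. Fix $G$, $H$, $N_{0}$ and $d$. Put $\bar G=G/N_{0}$, let $\bar H$ be the image of $H$ in $\bar G$, and take $\Lambda$ from Lemma \ref{universal} with $e=2d|\bar G|$. A bar over a group element denotes its image in $\bar G$. Let $L_{0}/K_{0}$ be a Galois extension with group $G$ such that
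\begin{itemize}
\item[$(\dagger)$] $\C\subseteq K_{0}$, and in each genus at least $2$ there is a smooth projective complex curve all of whose $L_{0}$-points are $\C$-points.
\end{itemize}
Such an extension always exists. Following Waterhouse \cite{Wat74}, let $L_{0}$ be the rational function field over $\C$ in variables indexed by the cosets of the open normal subgroups of $G$, and put $K_{0}=L_{0}^{G}$.

Put $M_{0}=L_{0}^{H}$. If $K'/K_{0}$ is a regular extension, then $L'=K'L_{0}$ is Galois over $K'$ with group $G$, and we write $M'=(L')^{H}$. We use the same convention for $K''$, $K_{i}$ and $K$. All fields are taken inside one large algebraically closed field.

Choose a curve as in $(\dagger)$ of genus at least $|\Lambda|$. Its fundamental group maps onto $\Lambda$, so it has a connected \'etale Galois cover $Z$ with group $\Lambda$. Put $C=Z/\Lambda_{0}$. Then $\bar G$ acts freely on $C$, the genus of $C$ is at least $2$, and $C(L_{0})=C(\C)$.

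Suppose a finite group $\Gamma$ acts on a projective complex curve $S$, and $\rho:G_{F}\to\Gamma$ is a homomorphism for some field $F\supseteq\C$. The \emph{twist} $S^{\rho}$ is the curve over $F$ with the same geometric points as $S$, on which $\sigma$ acts by $s\mapsto\rho(\sigma)\sigma(s)$. We let $X$ be the twist of $C$ by $G_{K_{0}}\to\bar G$.

\begin{definition}
Let $F\supseteq K_{0}$, let $x\in X(F)$, and let $z\in Z(F^{s})$ lie above $x$. Since $\Lambda$ acts freely, the equation $\sigma(z)=\lambda_{z}(\sigma)^{-1}z$ defines a homomorphism $\lambda_{z}:G_{F}\to\Lambda$ lifting $G_{F}\to\bar G$. We call $x$ \emph{deficient over $F$} if $\lambda_{z}(G_{F})$ does not contain $\Lambda_{0}$.
\end{definition}

Changing $z$ conjugates $\lambda_{z}(G_{F})$ in $\Lambda$. So does applying a $K_{0}$-automorphism to the pair $(F,x)$. Since $\Lambda_{0}$ is normal, neither operation affects deficiency.

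Next we describe the thin set that will contain all points of $X$. Consider the pairs $(D,\varphi)$, where $D$ is a subgroup of $\Lambda$ that maps onto $\bar H$ and does not contain $\Lambda_{0}$, and $\varphi:Z\to C$ is a nonconstant map with $\varphi\circ\delta=\bar\delta\circ\varphi$ for all $\delta\in D$. By de Franchis there are finitely many such pairs.

Let $Z_{D}$ be the twist of $Z/(D\cap\Lambda_{0})$ by $G_{M_{0}}\to\bar H\cong D/(D\cap\Lambda_{0})$. Then $\varphi$ induces a map $Z_{D}\to X_{M_{0}}$. Its degree is at least $2$, because $Z/(D\cap\Lambda_{0})$ is a nontrivial \'etale cover of $C$ and so has larger genus than $C$. For a field $F\supseteq M_{0}$, let $\Sigma(F)\subseteq X(F)$ be the union of the images of the sets $Z_{D}(F)$ under these maps. The set $\Sigma(F)$ is thin.

\begin{definition}
Let $K'/K_{0}$ be regular, let $E/K'$ be finite, and put $R=\Res_{E/K'}X_{E}$. Geometrically $R$ is $C^{\Omega}$, where $\Omega$ is the set of $K'$-embeddings of $E$ in $(K')^{s}$. A finite \'etale map $W\to R$ over $K'$ is \emph{admissible} if:
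\begin{itemize}
\item[(A1)] geometrically it is a product over $\omega\in\Omega$ of maps $Z/\Lambda_{\omega}\to C$, for subgroups $\Lambda_{\omega}\subseteq\Lambda_{0}$;
\item[(A2)] whenever $\omega(E)\subseteq M'$, the $\omega$th coordinate $x_{\omega}\in X(M'(W))$ of the image of the generic point of $W$ is deficient over $M'(W)$.
\end{itemize}
\end{definition}

By (A1), an admissible $W$ is geometrically integral.

\begin{lemma}\label{points}
Let $K'/K_{0}$ be regular, and let $(W_{j})$ be a family of admissible covers over $K'$, possibly for different fields $E$. Let $K''$ be the union of the function fields of the finite products of the $W_{j}$. Then $X(M'')\subseteq X(M')\cup\Sigma(M'')$.
\end{lemma}

\begin{proof}
A point $x\in X(M'')$ is a rational map, defined over $M'$, from a finite product of the $W_{j}$ to $X$. If this map is constant, then $x\in X(M')$. Suppose it is not.

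By (A1), it is geometrically a rational map from a product of curves to $C$. Choose a factor on which it depends. Fixing general values of the other coordinates gives an irreducible family of nonconstant maps from that factor to $C$, and this family is constant by de Franchis. So $x$ depends on only one factor, say the factor $Z/\Lambda_{\omega}$ of $W=W_{j}$.

Thus $x$ is nonconstant and algebraic over $(K')^{s}(x_{\omega})$. An element $\sigma\in G_{M'}$ fixes $x$ and carries $x_{\omega}$ to $x_{\sigma\omega}$, so $x$ is also algebraic over $(K')^{s}(x_{\sigma\omega})$. Distinct coordinates are algebraically independent, so $\sigma\omega=\omega$. Hence $\omega(E)\subseteq M'$, and by (A2) the point $x_{\omega}$ is deficient over $M'(W)$, and therefore over $M''$.

Let $z\in Z((M'')^{s})$ lift the $\omega$th coordinate of the generic point of $W$. Then $z$ lies above $x_{\omega}$, and $x=\varphi(z)$ for a nonconstant map $\varphi:Z\to C$, which is defined over $\C$ by de Franchis. The group $D=\lambda_{z}(G_{M''})$ maps onto $\bar H$ and does not contain $\Lambda_{0}$. Since $x\in X(M'')$, every $\sigma\in G_{M''}$ satisfies
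\[
\varphi(\lambda_{z}(\sigma)^{-1}z)=\sigma(\varphi(z))=\bar\sigma^{-1}\varphi(z).
\]
The point $z$ is generic over $\C$, so $\varphi\circ\delta=\bar\delta\circ\varphi$ for all $\delta\in D$. Finally, the equations $\lambda_{z}(\sigma)\sigma(z)=z$ say that $z$ defines an $M''$-point of $Z_{D}$. Therefore $x\in\Sigma(M'')$.
\end{proof}

Branching supplies enough admissible covers.

\begin{lemma}\label{covers}
Let $K'/K_{0}$ be regular, let $E/K'$ be finite, and put $R=\Res_{E/K'}X_{E}$. Assume either that $E$ has no $K'$-embedding in $M'$, or that $E=(L')^{U}$ and $H$ is $(N_{0},d)$-branched at $U$. Let $Y$ be a connected finite \'etale cover of a dense open subset of $R$. Then there is an admissible $W\to R$ such that $W\times_{R}Y$ is connected.
\end{lemma}

\begin{proof}
In the first case (A2) is empty, and we take $W=R$.

In the second case put $F=K'(R)$, and let $x\in X(FE)$ correspond to the generic point of $R$. Choose a finite Galois extension $F_{1}/F$ that contains $E$, the field $(L')^{N_{0}}$, the function field of $Y$, and the coordinates of all points of $Z$ above $x$. Since $G_{F}$ maps onto $G$, the image $N$ of $G_{F_{1}}$ is open and normal in $G$, and $N\subseteq U\cap N_{0}$.

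Choose $\rho$ for this $N$ as in Definition \ref{def}, and replace it by $u\mapsto(\rho(u),\bar u)$. This preserves (B1) and (B2). The image $\Gamma$ of $\rho$ now has order at most $e$ and has a homomorphism to $\bar G$ with kernel $B$. Take $\theta$ from Lemma \ref{universal}. Then $\Gamma$ acts freely on $S=Z/\Ker(\theta)$, and $S/B=C$. Twisting by $G_{E}\to U\to\Gamma$ gives a cover $S^{\rho}\to X_{E}$. Put
\[
W=\Res_{E/K'}S^{\rho}.
\]
Each Galois conjugate of the cover $S^{\rho}\to X_{E}$ is geometrically the quotient of $Z$ by a conjugate of $\Ker(\theta)$. So (A1) holds.

To check (A2), write $x_{1}\in X(E(W))$ for the coordinate belonging to the inclusion of $E$. It lifts to $S^{\rho}(E(W))$. If $z$ is a point of $Z$ above this lift, then $\theta\circ\lambda_{z}=\rho$ on $G_{E(W)}$. Let $\omega$ be an embedding with $\omega(E)\subseteq M'$, and extend it to $g\in G_{K'(W)}$. Then $H'=g^{-1}Hg$ is contained in $U$. On the absolute Galois group of $g^{-1}(M'(W))$, the map $\theta\circ\lambda_{z}$ has image $\rho(H')$. By (B2) this does not contain $B=\theta(\Lambda_{0})$. So $x_{1}$ is deficient over $g^{-1}(M'(W))$. Applying $g$ shows that $x_{\omega}$ is deficient over $M'(W)$.

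It remains to prove connectedness. Let $\Delta$ be the fiber of $S^{\rho}$ above $x$. The group $B$ acts transitively on $\Delta$, and by the choice of $F_{1}$ each $\sigma\in G_{F_{1}}$ acts on $\Delta$ as $\rho(\sigma)$. Choose $g_{1},\dots,g_{m}\in G_{F}$ representing $G/U$. The geometric generic fiber of $W\to R$ is $\prod_{i}g_{i}\Delta$, and $\sigma\in G_{F_{1}}$ acts on it through $(\rho(g_{i}^{-1}\sigma g_{i}))_{i}$. By (B1) this action is transitive. As $F_{1}$ contains the function field of $Y$, the scheme $W\times_{R}Y$ is connected.
\end{proof}

\begin{proposition}\label{converse}
Suppose $H$ is $(N_{0},d)$-branched at $G$. Then there is a regular extension $K/K_{0}$ such that $X_{K}$ has the Hilbert property and $X_{M}$ does not. If $H$ is $(N_{0},d)$-branched at every open subgroup, then $X_{K}$ can be made stably Hilbertian.
\end{proposition}

\begin{proof}
We construct regular extensions $K_{0}\subseteq K_{1}\subseteq\cdots$. Given $K_{i}$, consider all pairs $(E,Y)$ up to isomorphism, where $E/K_{i}$ is finite and $Y$ is a connected finite \'etale Galois cover of a dense open subset of $\Res_{E/K_{i}}X_{E}$. For the first assertion allow only $E=K_{i}$. If $E$ embeds in $M_{i}$, identify it with its image. For each pair choose $W$ by Lemma \ref{covers}, and let $K_{i+1}$ be the union of the function fields of the finite products of these $W$. Put $K=\bigcup_{i}K_{i}$.

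Any such pair $(E,Y)$ over $K$ is obtained by base change from a pair over some $K_{i}$. Let $W$ be the cover chosen for that pair. The image of its generic point is a $K_{i}(W)$-point of the Weil restriction, and the fiber of $Y$ above it is connected. The extension $K/K_{i}(W)$ is regular, so the fiber remains connected over $K$. Thus $\Res_{E/K}X_{E}$ has the Hilbert property for every allowed $E$.

Next we show that $X(M_{0})\subseteq\Sigma(M_{0})$. A point of $X(M_{0})$ lies in $C(L_{0})=C(\C)$ and is fixed by $\bar H$. Since the action is free, there is no such point unless $\bar H=1$. In that case the point lifts to $Z(\C)$, and we take $D=1$ and let $\varphi$ be the quotient map.

By Lemma \ref{points} and induction, $X(M_{i})\subseteq\Sigma(M_{i})$ for all $i$. Hence $X(M)=\Sigma(M)$ is thin.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $H$ be a closed subgroup of a profinite group $G$. Let $L/K$ range over all Galois extensions with group $G$, and let $X$ range over all varieties over $K$.
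\begin{itemize}
\item[(a)] The Hilbert property always passes from $X$ to $X_{L^{H}}$ if and only if $H$ is small in $G$.
\item[(b)] The property of being stably Hilbertian always passes from $X$ to $X_{L^{H}}$ if and only if $H$ is not branched in $G$.
\end{itemize}
When either condition fails, there is a counterexample in characteristic zero in which $X$ is a projective curve and $X(L^{H})$ is thin.
\end{theorem}

\begin{proof}
The counterexamples are given by Proposition \ref{converse}, together with Lemma \ref{small} in case (a).

Put $M=L^{H}$. If $X$ has the Hilbert property and $X_{M}$ does not, then Proposition \ref{forward} applies to $U=G$. By Lemma \ref{small}, $H$ is not small. This proves (a).

Suppose $H$ is not branched. By Proposition \ref{forward}, every stably Hilbertian variety over $K$ has the Hilbert property over $M$. Let $X$ be such a variety, and write a given finite separable extension of $M$ as $EM$, with $E/K$ finite and separable. Every Weil restriction of a base change of $X'=\Res_{E/K}X_{E}$ to a finite separable extension is a product of varieties $\Res_{E'/K}X_{E'}$. So $X'$ is stably Hilbertian, and $X'_{M}$ has the Hilbert property. Its direct factor $\Res_{EM/M}X_{EM}$ therefore has it too. This proves (b).
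\end{proof}

To apply the theorem we need to recognize subgroups that are not branched. We write $\mathrm{core}(H)$ for the intersection of the conjugates of $H$.

\begin{lemma}\label{forest}
Suppose $H$ is branched in $G$, and let $U$ be an open subgroup containing $H$. Then there is a closed normal subgroup $J$ with $\mathrm{core}(H)\subseteq J\subseteq U$ such that $\hat G=G/J$ has the following properties.
\begin{itemize}
\item[(a)] For some prime $p$, every finite $p$-group is a section of $\hat G$.
\item[(b)] No two nontrivial closed normal subgroups of $\hat G$, equal or not, centralize each other.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(N_{0},d)$ be as in Definition \ref{def}, and put $U_{0}=U\cap HN_{0}$. Given $U_{i}$, put $J_{i}=N_{0}\cap\mathrm{core}(U_{i})$, choose $\rho_{i}$ on $U_{i}$ for the normal subgroup $J_{i}$, and put $U_{i+1}=H\,\Ker(\rho_{i})$. Since $U_{i}=H(U_{i}\cap N_{0})$, the group $U_{i}\cap N_{0}$ acts transitively on $U_{i}/U_{i+1}$. Let $P_{i}$ be the permutation group it induces. By (B2) we have $1<|P_{i}|\leq d$.

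Consider the forest whose vertices at level $i$ are the elements of $G/U_{i}$, with edges given by the maps $G/U_{i+1}\to G/U_{i}$. Let $J$ be the kernel of the action of $G$ on this forest. Then $\mathrm{core}(H)\subseteq J\subseteq U$. An element of $N_{0}$ that fixes a vertex of level $i$ acts on the children of that vertex through a copy of $P_{i}$. By (B1), $J_{i}/J_{i+1}$ is the full product $P_{i}^{[G:U_{i}]}$.

Let $v$ have level $i$, and let $k>i$. The group induced by $J_{i}$ on the descendants of $v$ at level $k$ has order at most
\[
\prod_{i\leq j<k}|P_{j}|^{[U_{i}:U_{j}]}.
\]
The product of these bounds over all $v$ of level $i$ is exactly $[J_{i}:J_{k}]$. So $J_{i}/J_{k}$ is the direct product of the groups it induces below the individual vertices. Letting $k$ grow, we find that the image of $J_{i}$ in $\hat G$ is a direct product $\prod_{v}\hat G_{v}$, where $\hat G_{v}$ moves only descendants of $v$. The groups $\hat G_{v}$ of one level are conjugate. Each acts on the children $w$ of $v$ as $P_{i}$, with kernel $\prod_{w}\hat G_{w}$.

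Suppose a prime $p$ divides $|P_{i}|$. Choose $s\in\hat G_{v}$ acting with order $p$ on the children of $v$, and let $w_{1},\dots,w_{p}$ be one of its cycles. After multiplying $s$ by an element of $\hat G_{w_{1}}$, we may assume that $s^{p}$ is trivial below $w_{1}$, and hence below each $w_{j}$. Restricting to the descendants of this cycle shows that $\hat G_{w_{1}}\wr(\Z/p\Z)$ is a section of $\hat G_{v}$.

Some prime $p\leq d$ divides infinitely many of the $|P_{i}|$. For this $p$, every iterated wreath power of $\Z/p\Z$ is a section of every $\hat G_{v}$. These are the Sylow $p$-subgroups of the symmetric groups $S_{p^{r}}$, so they contain all finite $p$-groups. This proves (a), and it shows that $[\hat G_{v},\hat G_{v}]$ is not abelian.

Since $\hat G$ is transitive on each level, a nontrivial normal subgroup moves every vertex of sufficiently large level. Suppose it contains an element $g$ that moves $v$. For $a,b\in\hat G_{v}$, the element $ga^{-1}g^{-1}$ lies in $\hat G_{gv}$ and commutes with $a$ and $b$. Therefore $[[a,g],b]=[a,b]$, and the normal subgroup contains $[\hat G_{v},\hat G_{v}]$. Any two nontrivial normal subgroups thus share a nonabelian subgroup, which proves (b).
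\end{proof}

\begin{corollary}\label{criteria}
Let $X$ be stably Hilbertian over $K$, let $L/K$ be Galois with group $G$, and let $K\subseteq M\subseteq L$. Then $X_{M}$ is stably Hilbertian in each of the following cases.
\begin{enumerate}
\item $L=M_{1}M_{2}$ for Galois extensions $M_{1},M_{2}$ of $K$, neither of which contains $M$.
\item $G$ has a finite series of closed normal subgroups in which each factor is abelian or a direct product of finite simple groups.
\item For every prime $p$, some finite $p$-group is not a section of $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main} it is enough to show that $H=\Gal(L/M)$ is not branched. Suppose that it is. Case (3) contradicts Lemma \ref{forest}(a).

In case (1), choose an open $U\supseteq H$ containing neither of the groups $\Gal(L/M_{i})$, and apply Lemma \ref{forest}. These two normal subgroups centralize each other and have nontrivial images in $\hat G$, contrary to (b).

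In case (2), the group $\hat G$ inherits such a series \cite[Lemma 25.5.3]{FrJ05}, and it is infinite by (a). So it has a nontrivial closed normal subgroup $P$ that is abelian or a product of finite simple groups. By (b), $P$ is not abelian. Let $S$ be one of its simple factors, and choose an open normal subgroup $N$ of $\hat G$ such that $P\cap N$ centralizes $S$. If $P\cap N=1$, then $P$ and $N$ contradict (b). Otherwise $P\cap N$ and its centralizer in $\hat G$ contradict (b).
\end{proof}

\begin{rem}
For the affine line, (1) is Haran's diamond theorem, and (2) is \cite[Thm.~3.2]{BFW16}, which contains the theorem of Kuyk. The analogue of Weissauer's theorem follows as well. A proper finite separable extension $M$ of a Galois extension $M_{1}/K$ lies in $M_{1}M_{2}$ for some finite Galois extension $M_{2}/K$. Then either (1) applies or $M/K$ is finite.
\end{rem}

\begin{lemma}\label{linear}
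For each $n$ and each prime $p$, some finite $p$-group is not a section of $\prod_{\ell}\GL_{n}(\Z_{\ell})$.
\end{lemma}

\begin{proof}
By Sylow theory, a section that is a finite $p$-group is a quotient of a closed pro-$p$ subgroup $P$. For $\ell\neq p$, the image of $P$ in $\GL_{n}(\Z_{\ell})$ meets the congruence subgroup of level $\ell$ trivially, so it is a finite $p$-group. It is therefore monomial over $\overline{\Q}_{\ell}$. A $p$-subgroup of $S_{n}$ has derived length less than $n$, so the image has derived length at most $n$.

It follows that the $n$th closed derived subgroup of $P$ embeds in $\GL_{n}(\Z_{p})$. There is an integer $r$ such that every closed subgroup of $\GL_{n}(\Z_{p})$ is topologically generated by $r$ elements \cite[Ch.~5]{DDMS99}. So the $n$th derived subgroup of any finite quotient of $P$ is generated by $r$ elements. If $P_{0}$ is a finite $p$-group of derived length greater than $n$, then $P_{0}^{r+1}$ does not have this property.
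\end{proof}

We arrive at Jarden's conjecture for varieties.

\begin{theorem}\label{torsion}
Let $A$ be an abelian variety over a field $K$, and let $X$ be a stably Hilbertian variety over $K$. Then $X_{M}$ is stably Hilbertian for every field $M$ between $K$ and $K(A_{\tor})$. In particular, $X_{M}$ has the Hilbert property.
\end{theorem}

\begin{proof}
The field $L=K(A_{\tor})\cap K^{s}$ is Galois over $K$. Its group acts faithfully on $A_{\tor}$, so it is a closed subgroup of $\prod_{\ell}\GL_{2\dim A}(\Z_{\ell})$. By Lemma \ref{linear} and Corollary \ref{criteria}(3), $X$ is stably Hilbertian over $M\cap L$.

The extension $M/(M\cap L)$ is purely inseparable. Base change along it induces bijections on finite separable extensions, on open subsets and on finite \'etale covers, and it keeps connected fibers connected. Hence $X_{M}$ is stably Hilbertian.
\end{proof}

Finally, the hypothesis on Weil restrictions cannot be removed.

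\begin{theorem}
There are a field $K$ of characteristic zero, an elliptic curve $A$ over $K$, and a smooth projective curve $X$ with the Hilbert property over $K$, such that $K(A_{\tor})/K$ is abelian of exponent $2$ and $X(K(A_{\tor}))$ is thin.
\end{theorem}

\begin{proof}
Let $A$ be an elliptic curve over $\C(j)$ with invariant $j$, and put $L_{0}=\C(j)(A_{\tor})$. It is classical that $\Gal(L_{0}/\C(j))=\prod_{\ell}\SL_{2}(\Z_{\ell})$. Let $G=\prod_{\ell}\{\pm1\}$ and $K_{0}=L_{0}^{G}$.

The field $L_{0}$ is a countable union of function fields of complex curves. By de Franchis--Severi, only countably many complex curves of genus at least $2$ have a nonconstant $L_{0}$-point. So $(\dagger)$ holds.

The trivial subgroup is not small in $G$. By Lemma \ref{small} and Proposition \ref{converse}, there are a regular extension $K/K_{0}$ and a curve $X$ that has the Hilbert property over $K$ but not over $KL_{0}=K(A_{\tor})$.
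\end{proof}

\end{document}
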